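\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{prob}{Problem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ch}{ch}

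\title{Isomorphisms between moduli spaces of sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $M(\xi)$ be a moduli space of semistable sheaves of positive rank on $\PP^2$. Automorphisms of the plane, twists by line bundles and dualization give natural maps between these spaces. Suppose that $M(\xi)$ has a rational contraction of fibre type with positive-dimensional base, and that $\dim M(\xi)\neq4$. We prove that every isomorphism, and even every isomorphism in codimension one, from $M(\xi)$ to another such moduli space is natural. In particular, the variety determines $\xi$ up to twist and duality, and its automorphism group is $\PGL_3$ or $\PGL_3\times\ZZ/2\ZZ$. The hypothesis is an explicit numerical condition, and $c_2$ is not assumed to be large. The proof passes through a classification of the isomorphisms between the Kronecker moduli spaces that occur as bases of these contractions.
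\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex. Let $\xi$ be a Chern character on $\PP^2$ with rank $r>0$, slope $\mu$ and discriminant $\Delta=\mu^2/2-\ch_2/r$, and let $M(\xi)$ be the moduli space of Gieseker semistable sheaves of character $\xi$. Dr\'ezet and Le Potier \cite{DLP} found a function $\delta>1/2$ such that $M(\xi)$ has positive dimension exactly when $\Delta\ge\delta(\mu)$. It is then irreducible and normal, of dimension $r^2(2\Delta-1)+1$. One says that $\xi$ has \emph{height zero} if $\Delta=\delta(\mu)$, and \emph{positive height} if $\Delta>\delta(\mu)$. By \cite{D3}, $M(\xi)$ is locally factorial, with Picard group $\ZZ$ in the first case and $\ZZ^2$ in the second.

An open subset is \emph{big} if its complement has codimension at least two. A \emph{pseudo-isomorphism} is an isomorphism between big open subsets. We call a birational map $M(\xi)\dashrightarrow M(\xi')$ \emph{natural} if there are $h\in\Aut(\PP^2)$ and $k\in\ZZ$ such that it sends the general sheaf $F$ to $h^*F(k)$, or the general sheaf $F$ is locally free and is sent to $h^*F^\vee(k)$.

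\begin{prob}
Describe all isomorphisms and pseudo-isomorphisms between the spaces $M(\xi)$. When are they natural?
\end{prob}

For vector bundles on a curve, the analogous problem was solved by Kouvidakis and Pantev \cite{KP}, and again by Hwang and Ramanan \cite{HR} using Hecke curves. On the plane, Belmans, Oberdieck and Rennemo \cite{BOR} showed that all automorphisms are natural in rank one. Woolf \cite{Wo} determined which moduli spaces of rank zero sheaves are isomorphic. We know of no comparable published result for positive height and rank at least two.

If $\xi$ has height zero, Dr\'ezet \cite{D2} identified $M(\xi)$ with a moduli space $N(q;a,b)$ of Kronecker modules with $q$ arrows, where $3\mid q$. These spaces have more symmetry than the plane: linear changes of the arrows, reflections and transposition give isomorphisms between them, which we call \emph{standard} (see \S2.1). Their vector fields are computed in \cite{BBFR} under coprimality and codimension assumptions. Our first result gives all their isomorphisms, and so answers Problem 1 in height zero.

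\begin{thmA}
Let $N(q;a,b)$ and $N(q';a',b')$ be Kronecker moduli spaces of positive dimension, with $q$ and $q'$ divisible by $3$. Suppose that neither is related to $N(3;2,2)\cong\PP^5$ by a standard isomorphism. Then every isomorphism between them is standard.
\end{thmA}

Now let $\xi$ have positive height. We say that $M(\xi)$ is \emph{fibred} if it has a divisor whose Iitaka dimension is positive and less than $\dim M(\xi)$. By the work of Coskun, Huizenga and Woolf \cite{CHW}, this is a numerical condition. They attach an exceptional bundle $E_\xi$ to $\xi$ (see \S2.5), and $M(\xi)$ is fibred if and only if
\[
\chi(\xi\otimes E_\xi)\ne0,\qquad\text{or}\qquad r\ge3\ \text{ and }\ \chi(\xi^\vee\otimes E_{\xi^\vee})\neq0 .
\]
Our main result is the following.

\begin{thmB}
Let $\xi$ have positive rank and positive height. Suppose that $M(\xi)$ is fibred and $\dim M(\xi)\ne4$. Then, for any $\xi'$ of positive rank, every pseudo-isomorphism $M(\xi)\dashrightarrow M(\xi')$ is natural. In particular, if one exists, then $\xi'$ is a twist of $\xi$ or of $\xi^\vee$.
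\end{thmB}

\begin{corB}
For $\xi$ as in Theorem B, the group of pseudo-automorphisms of $M(\xi)$ is
\begin{enumerate}
\item $\PGL_3\times\ZZ/2\ZZ$ if $r\ge3$ and $2\mu\in\ZZ$, the second factor acting by $F\mapsto F^\vee(2\mu)$;
\item $\PGL_3$ otherwise.
\end{enumerate}
Hence $\Aut^0(M(\xi))=\PGL_3$ in both cases, and $\Aut(M(\xi))=\PGL_3$ in the second.
\end{corB}

Dimension four is a true exception (Remark \ref{four}). No lower bound on $c_2$ is imposed beyond positive height. For example, the theorem applies whenever $c_1=0$ and $r<c_2\le 8r/7$. For fixed $r$ and $c_1$ it applies to a set of values of $c_2$ of density one (Remark \ref{density}). We do not settle Problem 1 for the remaining spaces of positive height, those that are not fibred.

Theorem A is proved with rational curves of low degree, a strategy used for bundles on curves in \cite{HR,Su}. The integrability argument in its proof is modelled on \cite{HM}. For Theorem B we show that $M(\xi)$ is, in codimension one, a Grassmann bundle over a Kronecker moduli space. As in the work of Bansal, Sarkar and Vats on Quot schemes \cite[\S4]{BSV}, the Lie algebra of vertical vector fields recovers a projective bundle on the base. A minimal free resolution of this bundle then recovers the endomorphism algebra of an exceptional collection on $\PP^2$.

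\section{Preliminaries}

\subsection{Kronecker modules}
Let $V$ be a vector space whose dimension $q$ is a positive multiple of $3$. A \emph{module} $W$ over $V$ is a linear map $\varphi:W_1\to W_2\otimes V$, or equivalently $V^*\otimes W_1\to W_2$. Its \emph{type} is $(q;a,b)$, where $(a,b)=(\dim W_1,\dim W_2)$. The type is \emph{imaginary} if $a^2+b^2<qab$. These are the types with moduli spaces of positive dimension. Fix such a type. We use the following notation.
\begin{itemize}
\item $R=\Hom(W_1,W_2\otimes V)$ and $G=\GL(W_1)\times\GL(W_2)$.
\item A submodule $U$ of dimension $(a_1,b_1)$ has \emph{weight} $w(U)=ab_1-ba_1$. The module $W$ is semistable (stable) if all proper nonzero submodules have weight $\geq0$ ($>0$). The general module is stable.
\item $N=N(q;a,b)$ is the Proj of the ring of $G$-semi-invariants on $R$. It has dimension $qab-a^2-b^2+1$, and $N^s\subset N$ is the stable locus.
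\item $\cN$ is the smooth algebraic space of semistable modules with only scalar endomorphisms. It contains $N^s$ and maps to $N$.
\end{itemize}

The \emph{transpose} of $W$ is $W_2^*\to W_1^*\otimes V$. The \emph{reflection} of a semistable $W$ is the module $\sigma W=(W_2,(W_2\otimes V)/W_1)$ over $V^*$. On semistable modules of imaginary type, both operations are invertible, work in families and preserve stability. They also preserve $\Hom$ and $\Ext^1$, with transposition reversing the arguments; see \cite{BGP,D2}.

A \emph{standard transformation} is a power $\sigma^k$, $k\in\ZZ$, possibly followed by transposition, and then by an isomorphism of the space of arrows. It is \emph{covariant} if no transposition occurs. Standard transformations are closed under composition, and they induce isomorphisms of the spaces $N$ and $\cN$.

The reflection acts on $\rho=b/a$ by $\rho\mapsto q-1/\rho$, with fundamental domain $[2/q,q/2]$. So every imaginary type is equivalent to a \emph{reduced} one, meaning that $1\le\rho\le q/2$.

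\subsection{Submodules}
Fix a reduced type. Consider submodules of dimension $(a_1,b_1)$ and weight $w$, with quotient of dimension $(a_2,b_2)$. The pairs $U\subset W$ form a vector bundle over a product of two Grassmannians. Its dimension is $\dim R-e$, where
\begin{equation}\label{e}
e=qa_1b_2-a_1a_2-b_1b_2=\kappa\,a_1b_2-w\Bigl(\frac{a_1}{b}+\frac{b_2}{a}\Bigr),\qquad \kappa=q-\rho-\frac1\rho .
\end{equation}
The second expression follows from $b_1=\rho a_1+w/a$ and $a_2=b_2/\rho+w/b$. Thus the modules with such a submodule have codimension at least $e$ in $R$. Note that $\kappa\ge5/6$ if $q=3$, and $\kappa\ge8/3$ if $q\ge6$.

\begin{lemma}\label{codim}
Let the type be reduced.
\begin{enumerate}
\item The stable locus is big in $R$, unless the type is $(3;2,2)$.
\item The non-semistable locus has codimension at least $3$. It has codimension at least $4$ unless the type is $(3;1,1)$ or $(3;2,3)$.
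\end{enumerate}
\end{lemma}

\begin{proof}
A proper nonzero submodule with $w\le0$ has $a_1,b_2\ge1$, $b_1\le\rho a_1$, $a_2\le b_2/\rho$ and $e\ge\kappa a_1b_2$. If $e\le1$, then $q=3$, $a_1=b_2=1$ and $e=3-a_2-b_1$. So $a_2=b_1=1$, which proves (1).

Suppose $w<0$ and $e\le3$. Then $a_2<b_2$ and $a_1b_2\le3$. If $b_2=1$, then $a_2=0$ and $e=qa-b+1\ge qa/2+1$, so the type is $(3;1,1)$ and $e=3$. If $b_2\ge2$, then $q=3$, $a_1=1$, $b_1\le1$ and $e=(3-b_1)b_2-a_2\ge b_2+1$. So the type is $(3;2,3)$ and $e=3$.
\end{proof}

\begin{lemma}\label{generic}
Let $W$ be a general module of a reduced type other than $(3;2,2)$ and $(3;2,3)$. A proper nonzero submodule $U$ with $w(U)\le a$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\dim U=(0,1)$, or $a=b$ and $\dim W/U=(1,0)$;
\item[(ii)] $q=3$, $a=b\ge3$, and $\dim U=(1,2)$ or $\dim W/U=(2,1)$;
\item[(iii)] $q=3$, $e=0$, and $\dim U$ is $(1,2)$, $(2,3)$ or $(2,4)$.
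\end{enumerate}
Any two proper nonzero submodules, possibly equal, satisfy $w(U)+w(U')>a$.
\end{lemma}

\begin{proof}
We have $e\le0$ and $0<w\le a$. If $a_1=0$ then $w=ab_1$, and if $b_2=0$ then $w=ba_2$. These cases give (i). Otherwise \eqref{e} yields
\[
\kappa\le\frac1{a_1}+\frac1{\rho b_2}\le2,
\]
so $q=3$ and $1\le\rho\le3/2$.

If $a_1,b_2\ge2$, we get $5/2\le\rho+3/(2\rho)$. This forces $\rho\in\{1,3/2\}$ and equality throughout. So $a_1=2$, $w=a$, $e=0$, and we are in case (iii).

If $a_1=1$, then $b_1=2$, $e=b-a-1$ and $w=2a-b$. So either $b=a\ge3$, which is (ii), or $b=a+1\ge4$, which is (iii).

If $b_2=1$, then $w=ba_2-a$. So either $a_2=2$ and $a=b\geq 3$, which is (ii), or $a_2=1$ and $b>a$. In the latter case $e=2a-b-1\le0$ gives the excluded type $(3;2,3)$.

In all cases $w=a$, or $w=a-1$ with $a\ge3$. The last assertion follows.
\end{proof}

\subsection{The type $(3;2,2)$}\label{conics}
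Here the determinant identifies $N$ with the space $\PP^5$ of conics. The space $\cN$ parametrizes the modules for which $V^*\to\Hom(W_1,W_2)$ is injective. These form a big open subset of $R$. The map $\det:R\to S^2V$ is smooth on this subset, because the determinant is a nondegenerate quadratic form on $\Hom(W_1,W_2)$. Hence $\cN\to N$ is \'etale.

Over a smooth conic there is one point of $\cN$. Over a pair of distinct lines there are two, namely the nonsplit extensions of the two corresponding modules of dimension $(1,1)$, in either order. Transposition exchanges them. In particular, no big open subset of $\cN$ is separated.

Together with Lemma \ref{codim}, this shows the following for every imaginary type. The map $\cN\to N$ is \'etale on a big open subset, all regular functions on $\cN$ are constant, $\operatorname{Pic}\cN\cong\ZZ$, and $N$ is the Proj of the section ring of the positive generator.

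\subsection{Triads}
A \emph{triad} is a full strong exceptional collection $(A,B,C)$ of vector bundles on $\PP^2$. We recall some facts from \cite{D1,GR}. Exceptional bundles are slope stable, and $\Ext^{i}(E,E')=0$ for $i>0$ if $E,E'$ are exceptional and $\mu(E)\le\mu(E')$. The ranks $x,y,z$ of a triad satisfy
\[
x^2+y^2+z^2=3xyz,\qquad \dim\Hom(A,B)=3z,\qquad \dim\Hom(B,C)=3x,
\]
\[
\mu(B)-\mu(A)=\frac z{xy},\qquad \mu(C)-\mu(B)=\frac x{yz}.
\]
The first equation shows that the largest rank is at least the product of the other two. The evaluation map $B\otimes\Hom(B,C)\to C$ is surjective. Its kernel $P$ has rank $p=3xy-z$, the triple $(A,P,B)$ is a triad, and $\Hom(P,B)=\Hom(B,C)^*$.

Assume from now on that $z\ge x,y$. Put $V=\Hom(A,B)$, so $q=3z$, and
\[
\Theta_1=\Hom(A,P),\qquad\Theta_2=\Hom(B,C),\qquad\Theta_3=\Hom(A,C).
\]
Composition gives an exact sequence $0\to\Theta_1\to\Theta_2\otimes V\to\Theta_3\to0$. So $\Theta=(\Theta_1,\Theta_2)$ is a module of imaginary type $(3z;3y,3x)$, and it determines the algebra $\End(A\oplus B\oplus C)$. Its ratio $x/y$ lies in the interior of the fundamental domain $[2/q,q/2]$.

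\begin{lemma}\label{theta}
Let $\Psi\subsetneq\Theta_2$ be a subspace. Then $\Theta_1\cap(\Psi\otimes V)=0$, unless $q=3$ and $\dim\Psi=2$, in which case the intersection is a line. In particular, $\Theta$ is stable.
\end{lemma}

\begin{proof}
If $z=1$, the triad consists of consecutive line bundles and $\Theta_1=\Lambda^2V\subset V\otimes V$, so the claim is clear.

Let $z\ge2$. An element $f\in\Theta_1$ lies in $\Psi\otimes V$ exactly when $gf=0$ for all $g\in\Psi^\perp\subset\Hom(P,B)$. So we must show that nonzero maps $f:A\to P$ and $g:P\to B$ have nonzero composition. The numbers $p$ and $z$ are the roots of $t^2-3xyt+x^2+y^2$, and evaluating at $t=\max(x,y)$ shows that $p\le\max(x,y)$.

If $y\ge x$, then $y\ge xp$, so $\mu(B)-\mu(P)=x/(py)\le1/p^2$. If the image of $g$ had rank $s<p$, stability would give
\[
\mu(B)\ge\mu(\operatorname{im}g)\ge\mu(P)+\frac1{sp},
\]
a contradiction. So $g$ is injective. If $x\ge y$, the same argument shows that $f$ is generically surjective. In both cases $gf\ne0$.
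\end{proof}

For a module $W$ over $V$, the spaces $\Hom(W,\Theta)$ and $\Ext^1(W,\Theta)$ are the kernel and the cokernel of the map
\begin{equation}\label{pres}
W_2^*\otimes\Theta_2\longrightarrow W_1^*\otimes\Theta_3
\end{equation}
given by composition with $\varphi$. Put $n=a\dim\Theta_3-b\dim\Theta_2$. This is a multiple of $3$.

\begin{lemma}\label{jump}
Suppose $n>0$. The semistable modules with $\Hom(W,\Theta)\ne0$ have codimension at least $3$ in $R$. They have codimension at least $4$ unless the type is $(3;2,3)$.
\end{lemma}

\begin{proof}
A homomorphism is a map $\psi:W_2\to\Theta_2$ with $(\psi\otimes1)\varphi(W_1)\subset\Theta_1$. If $W$ is semistable and $\psi\neq0$, then $(\psi\otimes1)\varphi\ne0$. By Lemma \ref{theta}, either $\psi$ is surjective, or $q=3$ and $\psi$ has rank two.

A surjective $\psi$ imposes $a\dim\Theta_3$ linear conditions on $\varphi$. Letting $\psi$ vary up to scalars gives codimension at least $n+1\ge4$. In the second case $\psi$ imposes $5a$ conditions and has $2b+1$ parameters up to scalars. Since $n=6a-3b>0$ and $b\ge2$, we have $a\geq2$ and $5a-2b-1\ge a+1\ge3$. Equality holds throughout only for $(a,b)=(2,3)$.
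\end{proof}

\subsection{The Kronecker fibration}
For an exceptional bundle $E$, let $I_E$ be the open interval with centre $\mu(E)$ and length $3-\sqrt{9-4/\operatorname{rk}(E)^2}$. Let $\xi$ have positive rank and positive height. The following is proved in \cite[\S\S3--7]{CHW}.

\begin{theorem}[Coskun--Huizenga--Woolf]\label{chw}
There is a unique exceptional bundle $E_\xi$ whose interval contains $\mu_0=-\mu-\frac32+\frac12\sqrt{5+8\Delta}$. Put $m=|\chi(\xi\otimes E_\xi)|$.
\begin{enumerate}
\item The general $F\in M(\xi)$ has a resolution $0\to K_1\to K_0\to F\to0$ in which the map $K_1\to K_0$, or its transpose, has the form
\begin{equation}\label{res}
A\otimes W_1\longrightarrow (B\otimes W_2)\oplus C^{\oplus m}.
\end{equation}
Here $(A,B,C)$ is a triad in which $C$ has the largest rank.
\item The first component of \eqref{res} is a general module $W$ of imaginary type. The resulting map $M(\xi)\dashrightarrow N$ is birational if $m=0$, and has fibres of positive dimension if $m>0$.
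\item One edge of the effective cone of $M(\xi)$, the \emph{primary} edge, is spanned by the pullback of an ample class on $N$ if $m>0$. If $m=0$, it is spanned by the exceptional divisor of the birational contraction to $N$.
\item If $r\le2$, the other edge is spanned by the exceptional divisor of a birational morphism. If $r\ge3$, dualization is a pseudo-isomorphism $M(\xi)\dashrightarrow M(\xi^\vee)$ that takes the other edge to the primary edge of $M(\xi^\vee)$.
\end{enumerate}
\end{theorem}

Parts (3) and (4) give the numerical criterion stated in the introduction.

Assume $m>0$. The cone of \eqref{res} is $F$ or a shift of its derived dual, so it has only scalar endomorphisms. Hence $\Hom(W,\Theta)=0$, and the second component of \eqref{res} spans an $m$-dimensional subspace of $\Ext^1(W,\Theta)$. The isomorphism class of $F$ is equivalent to that of $W$ together with this subspace. By (2), $0<m<n$.

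Let $\cV$ be the cokernel of \eqref{pres}, viewed as a $G$-equivariant sheaf on $R$. By Lemma \ref{jump}, the Grassmannians $\Gr(m,\Ext^1(W,\Theta))$ form an \'etale locally trivial bundle $\pi:Y\to\cN^\circ$ over a big open subset $\cN^\circ\subset\cN$.

\begin{lemma}\label{model}
The birational map $Y\dashrightarrow M(\xi)$ is a pseudo-isomorphism.
\end{lemma}

\begin{proof}
We first show that a big open subset of $S=\Hom(K_1,K_0)$ consists of injective maps with stable cokernel. The slope of each summand of $K_0$ exceeds that of each summand of $K_1$ by at least $1$. The slopes within each $K_i$ differ by at most $1$. Therefore $K_1^\vee\otimes K_0$ is $0$-regular, hence globally generated, and $\Ext^2(K_i,K_i(-1))=0$.

The pairs $(s,t)\in S\times\PP^2$ such that $s$ drops rank at $t$ thus form an irreducible variety of dimension $\dim S+1-r$. For $r=1$ it is generically finite over $S$. So, for every $r$, the maps that drop rank along a curve have codimension at least two.

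The remaining maps have torsion-free cokernels $F$, and $\Ext^2(F,F(-1))=0$ by the vanishings above. Since the triad is strong, the Kodaira--Spencer map $S\to\Ext^1(F,F)$ is surjective. In such a family, the non-semistable sheaves have codimension at least two when $\Delta>\delta(\mu)$; see \cite{D3} and \cite[\S18.3]{LP}.

The strictly semistable sheaves that are extensions of semistable sheaves of ranks $r_1$ and $r_2$ have codimension at least the positive integer $r_1r_2(2\Delta-1)$. If this equals $1$, then $\xi$ is twice an integral class and $\dim M(\xi)=5$. But then $a$ and $b$ are even, so $\dim N\ge5$, contrary to Theorem \ref{chw}(2). This proves the assertion about $S$.

It follows that a big open subset $Y_0\subset Y$ maps to the stable locus of $M(\xi)$. The map is injective and smooth, so it is an open immersion. The units on $Y_0$ are constant, and the class groups of $Y_0$ and $M(\xi)$ both have rank two. Hence the complement of $Y_0$ in $M(\xi)$ contains no divisor.
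\end{proof}

\section{Isomorphisms of Kronecker moduli spaces}

We deduce Theorem A from the following statement, which has no exceptions.

\begin{theorem}\label{kron}
For imaginary types with $3\mid q$ and $3\mid q'$, every pseudo-isomorphism $f:\cN\dashrightarrow\cN'$ is induced, on a big open subset, by a standard transformation.
\end{theorem}

\begin{proof}
We may assume that both types are reduced.

\medskip
\noindent\underline{\textbf{Case 1: one type is $(3;2,2)$.}}

By \S\ref{conics} and Lemma \ref{codim}, this is the only reduced type for which $\cN$ has no separated big open subset. So both types are $(3;2,2)$, and $f$ induces an automorphism of $\PP^5$ preserving the locus of singular conics. It then preserves the Veronese surface, so it comes from $\PGL(V)$, and we may assume that it is the identity. Now $f$ acts on the irreducible double cover of the locus of line pairs, either trivially or by the deck involution. Accordingly, $f$ is the identity or transposition.

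\medskip
\noindent\underline{\textbf{Case 2: one type is $(3;2,3)$.}}

Since $\dim N=\kappa ab+1$, this is the only reduced type with $\dim N=6$. Here $\cN=N$ is smooth and projective of Picard number one, so $f$ is an automorphism of $N$.

On the stable locus $R^s$, the pullback of $T_N$ is the cokernel of the injection $(\operatorname{Lie}G/\CC)\otimes\cO\to R\otimes\cO$. By Lemma \ref{codim}, $H^0(R^s,\cO)=\CC[R]$ and $H^1(R^s,\cO)=0$. Taking $G$-invariant sections gives $H^0(N,T_N)=\End_G(R)/\CC=\mathfrak{pgl}(V)$.

The general module is the Hilbert--Burch matrix of three non-collinear points. So $\Aut^0(N)=\PGL(V)$ has an open orbit, whose stabilizer is the normalizer of a maximal torus. This subgroup is its own normalizer, so $\Aut(N)$ embeds in $\Aut(\PGL(V))$. The map $\sigma^{-1}$, followed by transposition and an isomorphism $V^*\cong V$, induces an outer automorphism of $\PGL(V)$. Hence every automorphism of $N$ is standard.

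\medskip
\noindent\underline{\textbf{Case 3: all other types.}}

Now $f$ is a pseudo-isomorphism $N^s\dashrightarrow N'^s$. Let $X$ be the Grassmannian of $b$-dimensional quotients of $V^*\otimes W_1$. Its stable locus $X^s$ is big, and $X^s\to N^s$ is a principal $\PGL(W_1)$-bundle. Let $\cT=T_{X^s}/\PGL(W_1)$, a vector bundle on $N^s$ with a surjection $\alpha:\cT\to T_{N^s}$. The tangent directions to lines of $X$ form a bundle of Segre varieties $\Sigma\subset\PP(\cT)$.

A map $\PP^1\to N^s$ lifts, by Tsen's theorem, to a family $\cW_1\to\cW_2\otimes V$ of modules, unique up to twist. Let $\cW^{\ge j}$ be the subfamily formed by the line bundle summands of degree at least $j$. The anticanonical degree of the map is
\begin{equation}\label{degree}
q\,(a\deg\cW_2-b\deg\cW_1)=q\sum_{j}w(\cW^{\ge j}).
\end{equation}

We call the map a \emph{Hecke curve} if, up to twist, $\cW_1=\cO^{a}$ and $\cW_2=\cO(1)\oplus\cO^{b-1}$. Hecke curves are the images of the lines contained in $X^s$, and they have degree $qa$. They form an irreducible open subset of the space of maps, because this splitting type is an open condition. A general Hecke curve avoids any given subset of codimension two. Up to reparametrization, pointed Hecke curves are parametrized by an open subset of $\Sigma$. In particular, those through a general point form an irreducible rational variety.

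By symmetry we may assume that $qa\le q'a'$.

\begin{claim}\label{hecke}
After composing with transposition if necessary, $f$ takes a general Hecke curve to a general Hecke curve.
\end{claim}

\begin{proof}
The images of general Hecke curves are dense in a component $\mathcal H$ of the space of maps $\PP^1\to N'^s$. They cover a dense subset of $N'^s$ and have degree $qa\le q'a'$. By \eqref{degree} and the last part of Lemma \ref{generic}, a general member of $\mathcal H$ has exactly one index $j$ for which $\cW^{\ge j}$ is proper and nonzero. The dimension vector $d$ of this subfamily occurs in the list of that lemma.

The families with this splitting type form a vector space, on which stability of all members is an open condition. So $\mathcal H$ is the closure of the set of all maps of this splitting type. Evaluation at a point of $\PP^1$ maps this vector space onto the space of all modules with a given submodule of dimension $d$. Therefore, for general $W\in N'^s$, the curves of $\mathcal H$ through $W$ dominate every component of the variety $Z$ of submodules of $W$ of dimension $d$. Hence $Z$ is irreducible and unirational.

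In case (ii) of Lemma \ref{generic}, $Z$ is birational to the smooth plane curve $\det\varphi=0$ of degree $a'\ge3$. This is impossible.

In case (iii), $Z$ is finite, so it is a single point $U$. Then $W\mapsto U$ is a dominant rational map to a Kronecker moduli space of positive dimension. A general curve of $\mathcal H$ avoids its indeterminacy locus and is contracted by it. So some nonzero effective divisor has degree zero on this curve. This contradicts $\operatorname{Pic}N'^s\cong\ZZ$.

So case (i) holds, which is the claim.
\end{proof}

\begin{claim}\label{finite}
Over a dense open subset of $N^s$, the map $\alpha$ induces a finite morphism $\Sigma\to\PP(T_{N^s})$. The same holds for $N'^s$.
\end{claim}

\begin{proof}
Let $\varphi:V^*\otimes W_1\to W_2$ be general, with kernel $K$. Then $\cT_\varphi=\Hom(K,W_2)$, and $\Sigma_\varphi$ consists of the maps of rank one. The kernel of $\alpha$ consists of the maps $\varphi\circ(1\otimes u)|_K$ with $u\in\End(W_1)$. We must show that none of these has rank one.

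Suppose that one does. After subtracting an eigenvalue, we may assume that $u$ is singular and nonzero. Let $U$ and $U'$ be the submodules generated by $\operatorname{im}u$ and $\ker u$. The map $\varphi\circ(1\otimes u)$ has image $U_2$. It kills both $V^*\otimes\ker u$ and a hyperplane in $K$. Hence $\dim U_2\le b-\dim U_2'+1$, and so $w(U)+w(U')\le a$. This contradicts Lemma \ref{generic}.
\end{proof}

Use $f$ to identify dense open subsets of $N^s$ and $N'^s$, and call the result $N_0$. Claim \ref{hecke} gives a birational map $\Sigma\dashrightarrow\Sigma'$ over $\PP(T_{N_0})$. After shrinking $N_0$, both varieties are normal and finite over $\PP(T_{N_0})$, so this map is an isomorphism. Pushing forward the pullback of $\cO(1)$ and dualizing, we get an isomorphism
\[
h:\cT\longrightarrow\cT'\quad\text{over }N_0,\qquad \alpha'h=\alpha,\qquad h(\Sigma)=\Sigma'.
\]
Comparing ranks gives $a=a'$. If $a=1$, then $N$ and $N'$ are Grassmannians and $f$ is an isomorphism, which is standard by Chow's theorem \cite{Ch}. So assume $a\ge2$.

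On the fibre product of $X^s$ and $X'^s$ over $N_0$, the tangent vectors $(v,hv)$ form a distribution $\cD$. It projects isomorphically to the tangent spaces of both factors.

\begin{claim}
The distribution $\cD$ is integrable.
\end{claim}

\begin{proof}
Let $(y,y')$ be a general point, and let $\ell$ be a general line through $y$ with tangent vector $v$. Its image in $N'^s$ lifts to a unique line $\ell'$ through $y'$. The pair $(\ell,\ell')$ defines a curve in the fibre product, which is tangent to $\cD$ by the definition of $h$.

Choose a general point $(x,x')$ of this curve, and move $\ell$ in a one-parameter family of lines through $x$. The corresponding lines $\ell'$ move through $x'$, and the pairs sweep out a surface. At a general point of this surface, its tangent plane is spanned by the direction $(v_1,hv_1)$ of the ruling and by the variation vector $(v_2,v_2')$.

A variation of lines through a fixed point lies in the ample part of the restricted tangent bundle. So $v_2$ is tangent to the Segre cone at $v_1$, and $v_2'$ is tangent to the Segre cone at $hv_1$. Then $hv_2-v_2'$ is tangent to the Segre cone at $hv_1$ and is killed by $\alpha'$. By Claim \ref{finite}, the restriction of $\alpha'$ to this cone is generically immersive. Hence $v_2'=hv_2$, and the surface is tangent to $\cD$.

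Modulo $v$, every tangent vector $v_2$ to the Segre cone at $v$ is the value at $y$ of such a variation. So the Frobenius tensor of $\cD$ vanishes on all these bivectors $v\wedge v_2$. For a tensor product $P\otimes Q$, such bivectors span both summands of
\[
\Lambda^2(P\otimes Q)=(S^2P\otimes\Lambda^2Q)\oplus(\Lambda^2P\otimes S^2Q).
\]
Thus the Frobenius tensor is zero.
\end{proof}

A leaf of $\cD$ is locally the graph of a biholomorphism between open subsets of $X$ and $X'$. This map lifts $f$ and preserves the Segre cones. Since $b$ and $qa-b$ are at least two, it extends to an isomorphism $\tilde f:X\to X'$ by Ochiai's theorem \cite{Oc}.

A vector field on $X^s$ tangent to the $\PGL(W_1)$-orbits is a morphism $X^s\to\mathfrak{sl}(W_1)$. It is constant because $X^s$ is big. The same holds on $X'^s$, so $\tilde f$ carries $\mathfrak{sl}(W_1)$ onto $\mathfrak{sl}(W_1')$.

By Chow's theorem, $\tilde f$ is induced by a linear isomorphism $V^*\otimes W_1\to V'^*\otimes W_1'$, possibly after replacing $X$ by the dual Grassmannian. This replacement is the standard transformation $\sigma^{-1}$ followed by transposition. By Schur's lemma, a linear isomorphism that conjugates $\mathfrak{sl}(W_1)$ to $\mathfrak{sl}(W_1')$ is the tensor product of isomorphisms $V^*\to V'^*$ and $W_1\to W_1'$. So $f$ is standard.
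\end{proof}

\noindent\textit{Proof of Theorem A.}
Assume that the types are reduced. The ring of semi-invariants is factorial, so every prime divisor of $N$ is cut out by a semi-invariant. By Lemma \ref{codim}(1), it meets $N^s$. Thus $N^s$ is big in both $N$ and $\cN$, and likewise for $N'$. Now apply Theorem \ref{kron}.\qed

\section{Isomorphisms of moduli spaces of sheaves}

We first treat pseudo-isomorphisms that respect the Kronecker fibrations. Objects attached to $\xi'$ carry a prime.

\begin{theorem}\label{special}
Let $\xi$ and $\xi'$ have positive rank and positive height, with $m,m'>0$ and $\dim M(\xi)\ne4$. Let $f:M(\xi)\dashrightarrow M(\xi')$ be a pseudo-isomorphism that takes the primary edge to the primary edge. Then $f$ is natural.
\end{theorem}

\begin{proof}
By Lemma \ref{model}, we may regard $f$ as an isomorphism between big open subsets $Y_0\subset Y$ and $Y_0'\subset Y'$.

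\begin{claim}\label{descend}
The map $f$ covers a pseudo-isomorphism $\bar f:\cN\dashrightarrow\cN'$. Over a big open subset of the base, it is an isomorphism of Grassmann bundles.
\end{claim}

\begin{proof}
Taking Proj of the section rings along the primary edges gives an isomorphism $N\cong N'$ compatible with $f$. After removing subsets of codimension two, $\cN$ and $\cN'$ are \'etale over $N$. The nonempty fibres of the smooth map $Y_0\to\cN$ are irreducible, so each of them maps to a single point of $\cN'$. The two induced maps $Y_0\times_{\cN}Y_0\to\cN'$ therefore agree on points and over $N$. They are equal because $\cN'\to N$ is \'etale. So $Y_0\to\cN'$ descends to the big open subset $\pi(Y_0)$. The same argument for $f^{-1}$ shows that $\bar f$ is a pseudo-isomorphism.

Now $Y$ is the relative Proj of $\bigoplus_k\pi_*\omega_\pi^{-k}$. This algebra does not change when $Y$ is replaced by a big open subset. The second assertion follows.
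\end{proof}

By Theorem \ref{kron}, $\bar f$ is induced by a standard transformation $\Phi$. Use $\Phi$ to transport the primed data to the unprimed side. Then apply a power of $\sigma$ to all modules, so that the type $(q;a,b)$ of $W$ satisfies $2/q\le b/a\le q/2$. We can avoid the type $(3;3,2)$, which reflects to $(3;2,3)$. If $a=b=1$, then transposition acts trivially on $\cN$, and we choose $\Phi$ covariant.

We keep the names $\Theta$ and $\Theta'$ for the transformed modules, which are stable of imaginary type. We still write $\Theta_3=(\Theta_2\otimes V)/\Theta_1$. On the affine space $R$ of the new type there are $G$-equivariant sheaves $\cV$ and $\cV'$. The first has the resolution
\begin{equation}\label{cov}
0\to W_2^*\otimes\Theta_2\otimes\cO_R\to W_1^*\otimes\Theta_3\otimes\cO_R\to\cV\to0 ,
\end{equation}
whose matrix has linear entries. If $\Phi$ is covariant, $\cV'$ has the same resolution with $\Theta'$ in place of $\Theta$. Otherwise the fibres of $\cV'$ are the spaces $\Ext^1(\Theta',W)$, and its resolution has the form
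\begin{equation}\label{contra}
0\to W_1^{\oplus u'}\otimes\cO_R\to W_2^{\oplus v'}\otimes\cO_R\to\cV'\to0,\qquad u',v'>0 .
\end{equation}

By Lemmas \ref{codim} and \ref{jump}, these matrices drop rank in codimension at least $3$. The codimension is at least $4$ unless the type is $(3;1,1)$ or $(3;2,3)$. A sheaf of projective dimension at most one that is locally free in codimension two is reflexive. So $\cV$ and $\cV'$ are reflexive.

\begin{claim}\label{bundles}
There are a character $\lambda$ of $G$ and a $G$-equivariant isomorphism $\cV\cong\cV'\otimes\lambda$ or $\cV^\vee\cong\cV'\otimes\lambda$ that induces $f$.
\end{claim}

\begin{proof}
Pull back the isomorphism of Claim \ref{descend} to a big invariant open subset of $R$. It identifies the sheaves of Lie algebras of vertical vector fields, which are $\mathfrak{sl}(\cV)$ and $\mathfrak{sl}(\cV')$. In particular, $n=n'\ge3$.

On each fibre, this identification comes from a linear isomorphism $\cV_W\to\cV'_W$ or $\cV_W^*\to\cV_W'$, unique up to a scalar. By Chow's theorem, the same linear map induces the given isomorphism of Grassmannians. Which alternative holds is locally constant. These linear maps thus span an equivariant line subbundle of $\mathcal Hom(\cV,\cV')$ or of $\mathcal Hom(\cV^\vee,\cV')$. An equivariant line bundle on a big open subset of $R$ is given by a character. The resulting isomorphism extends to $R$ by reflexivity.
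\end{proof}

Put $u=\dim\Theta_3$ and $v=\dim\Theta_2$. Both are positive.

\begin{claim}\label{covariant}
The transformation $\Phi$ is covariant.
\end{claim}

\begin{proof}
Both sheaves are locally free on an invariant open subset whose complement has codimension at least $3$. In degrees at most $4$, the equivariant cohomology of this subset is that of $BG$. Work in $H^4(BG,\mathbb Q)$ modulo products of first Chern classes. There $\ch_2$ is unchanged by dualizing or by twisting with a character. If $\Phi$ is not covariant, then \eqref{cov}, \eqref{contra} and Claim \ref{bundles} give
\[
(u+u')\ch_2(W_1)=(v+v')\ch_2(W_2).
\]
This forces $a=b=1$. But in that case $\Phi$ was chosen covariant.
\end{proof}

\begin{claim}\label{nodual}
The alternative $\cV^\vee\cong\cV'\otimes\lambda$ does not occur.
\end{claim}

\begin{proof}
Suppose that it does. Then $\cV^\vee$ has projective dimension at most one. Dualizing \eqref{cov} shows that the nonzero module $\mathcal Ext^1(\cV,\cO_R)$ has projective dimension at most three. So its support has codimension at most three, and the type is $(3;1,1)$ or $(3;2,3)$.

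As $q=3$, both $\Theta$ and $\Theta'$ are iterated reflections of the module $\Lambda^2\CC^3\to\CC^3\otimes\CC^3$. Since $n=ua-vb>0$, the pair $(v,u)$ is one of
\[
(3,6),\ (6,15),\ (15,39),\ \dots,
\]
where $(v,u)$ is followed by $(u,3u-v)$. The corresponding values of $n$ are $3,9,24,\dots$ for the first type and $3,12,33,\dots$ for the second. Both sequences are strictly increasing, so $n=n'$ shows that $\Theta'$ gives the same pair. Comparing equivariant first Chern classes, we find that $n$ divides $2u$ and $2v$. As $\gcd(u,v)=3$, this gives $n=3$. So $\Theta$ and $\Theta'$ are both the module $\Lambda^2V\to V\otimes V$, and $\cV'=\cV$.

For the type $(3;1,1)$ we get $\dim M(\xi)=2+2=4$, which is excluded.

Consider the type $(3;2,3)$. The equivariant endomorphisms of $\cV$ lift to \eqref{cov} and give endomorphisms of $\Theta$, so they are scalars. Hence the isomorphism $\cV^\vee\cong\cV\otimes\lambda$ is unique up to a scalar, and it is therefore $\SL(V)$-equivariant. Let $W$ be the Hilbert--Burch matrix of the three coordinate points $Z\subset\PP^2$. Then
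\[
\cV_W=\Ext^1(I_Z(1),\cO)\cong H^0(Z,\cO_Z(2)).
\]
The three weights of the diagonal torus on this space are not collinear. So they do not form a translate of their negatives, and $\PP(\cV_W)$ is not equivariantly isomorphic to its dual. This is a contradiction.
\end{proof}

We now have an equivariant isomorphism $\cV\cong\cV'\otimes\lambda$. The scalars in $\GL(W_2)$ define a grading on $\CC[R]$, for which \eqref{cov} is the minimal graded free resolution. As $G$ is reductive, the isomorphism lifts to an equivariant isomorphism of the two resolutions. On generators it reads $W_1^*\otimes\Theta_3\cong W_1^*\otimes\Theta_3'\otimes\lambda$, so $\lambda$ is trivial. By Schur's lemma, it is given by isomorphisms $\Theta_2\cong\Theta_2'$ and $\Theta_3\cong\Theta_3'$ that commute with multiplication by $V$. In other words, it is induced by an isomorphism $\Theta\cong\Theta'$.

Return to the original modules $\Theta$ and $\Theta'$ of the two triads. We have shown that $f$ is induced by the covariant transformation $\Phi$ together with an isomorphism $\Phi(\Theta)\cong\Theta'$. The ratios of both modules lie in the interior of the fundamental domain for $\sigma$. So $\Phi$ involves no reflection, and it is just an isomorphism $V\cong V'$. We obtain an isomorphism of algebras
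\[
\End(A\oplus B\oplus C)\cong\End(A'\oplus B'\oplus C')
\]
that respects the three idempotents, and $f$ acts by transporting the map \eqref{res} along it.

By tilting \cite{Bo}, this isomorphism is induced by an exact autoequivalence of $D^b(\PP^2)$ that sends $A,B,C$ to $A',B',C'$. By \cite{BO}, the autoequivalence has the form $h^*(-)\otimes\cO(k)$. It takes the cone of \eqref{res} to the cone of the transported map. On each side, that cone is the general sheaf or a shift of its derived dual. Hence $f(F)$ is a twist of $h^*F$ or of its derived dual. In the second case the derived dual of $F$ is a sheaf, so $F$ is locally free. Thus $f$ is natural.
\end{proof}

\noindent\textit{Proof of Theorem B.}
A pseudo-isomorphism $f$ preserves class groups, effective cones and Iitaka dimensions. In particular, $\xi'$ has positive height. Since $M(\xi)$ is fibred, one edge of its effective cone is spanned by a divisor of positive Iitaka dimension. The same is true of the corresponding edge for $M(\xi')$.

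An exceptional divisor of a birational contraction has Iitaka dimension zero. So, by Theorem \ref{chw}(3) and (4), after composing $f$ with dualization on one or both sides we may assume that both edges are primary and that $m,m'>0$. Dualization is natural, so the result follows from Theorem \ref{special}.\qed

\medskip
\noindent\textit{Proof of Corollary B.}
By Theorem B, every pseudo-automorphism is $F\mapsto h^*F$ or $F\mapsto h^*F^\vee(2\mu)$. The second form requires $2\mu\in\ZZ$ and $r\ge2$. For $r=2$ it gives nothing new, as $F^\vee(2\mu)\cong F$. For $r\geq3$, the map $F\mapsto F^\vee(2\mu)$ is an involution commuting with $\PGL_3$. By Theorem \ref{chw}(4), it is a pseudo-automorphism that exchanges the two edges, so it does not come from $\PGL_3$.

It remains to see that the simple group $\PGL_3$ acts nontrivially. It is enough to check this on $N$. The bundle $A^\vee\otimes B$ is globally generated and has positive degree, so its sections are not all $\SL_3$-invariant. Thus $\PGL_3$ embeds in $\PGL(V)$. The latter group clearly acts faithfully on $N(3;2,2)$. For the other reduced types, the vector fields on $X^s$ that are vertical over $N^s$ lie in $\mathfrak{sl}(W_1)$, because $X^s$ is big. So no nonzero element of $\mathfrak{sl}(V)$ acts trivially on $N$.\qed

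\begin{remark}\label{four}
\normalfont
Consider the cokernels of the maps $\cO(-2)\to\cO(-1)\oplus\cO^{\oplus m}$. For $m=1$ they are twisted ideal sheaves of two points. For $m=2$ they have rank two, $c_1=1$ and $c_2=2$. In both cases $N=\PP(V)$, and the fibre of $\cV$ at a line $\ell\subset V$ is $S^2(V/\ell)$. This bundle is self-dual up to twist, so $\Gr(1,\cV)\cong\Gr(2,\cV)$. Hence these two fibred moduli spaces of dimension four are pseudo-isomorphic, although their ranks differ.
\end{remark}

\begin{remark}\label{density}
\normalfont
Fix $r$ and $c_1$. Then $\mu_0$ is a constant plus the square root of an increasing linear function of $c_2$, so it is equidistributed modulo $1$. The intervals $I_E$ are disjoint, and their lengths modulo twists add up to $1$. This is a form of McShane's identity; see \cite{Sp,Ve}. For a fixed exceptional bundle $E$, the equation $\chi(\xi\otimes E(k))=0$ has an integer solution $k$ for only $O(\sqrt T)$ values $c_2\le T$. It follows that the values of $c_2$ for which $M(\xi)$ is not fibred have density zero.

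If $c_1=0$ and $r<c_2\le8r/7$, then $E_\xi=\cO$ and $m=c_2-r>0$. This is the example mentioned in the introduction.
\end{remark}

\end{document}
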